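\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\At}{\mathbb{A}}
\newcommand{\Base}{\mathbb{D}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\runin}[1]{\vspace{0.1cm}\noindent{\bf #1.}}

\begin{document}
\title{Minimization of nondeterministic semilinear automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study orbit-finite automata over atoms that carry translations, such as
integers with successor, grids of any dimension, and timed atoms.
The main result is that bisimilarity of a nondeterministic semilinear automaton
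over such atoms is effectively semilinear, so the minimal automaton is computable.
This was known for deterministic automata over the integers, and had been
suggested for timed atoms. Partition refinement may need any number
$\omega\cdot k$ of steps. We pass its limit stages by showing that it eventually
becomes a linear operator on subgroups of $\Z^s$, and that limits of such
operators can be computed using decidability of the $p$-adic fields.
Some assumption on atoms is necessary: for suitable Presburger-definable atoms,
even deterministic automata cannot be minimized.
\end{abstract}

\section{Introduction}

Sets with atoms give a uniform account of automata over infinite
alphabets~\cite{BKL14}. One fixes a structure, whose elements are called atoms,
and reads the classical definitions with `finite' replaced by `finite up to
automorphisms of atoms', or \emph{orbit-finite}. The algorithmic theory usually
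assumes that atoms are \emph{oligomorphic}, which means that there are finitely
many orbits of $n$-tuples for each $n$. An orbit-finite set then carries only
finitely many invariant equivalences, and partition refinement terminates for
the same reason as in a finite automaton.

This assumption excludes a successor function. In particular it excludes the
\emph{integer atoms} and the \emph{timed atoms},
\[
(\Z,+1) \qquad\text{and}\qquad (\rat,<,+1).
\]
Boja\'nczyk and Lasota~\cite{BL} proposed to study, over such atoms, automata with
semilinear transitions. For deterministic automata with integer atoms they
showed that partition refinement may run forever, but that the minimal
automaton is computable nevertheless. They expected a similar result for timed atoms.

Their proof expresses the existence of a nontrivial congruence in existential
Presburger arithmetic with divisibility. It uses dimension one, where a subgroup
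is described by a modulus, and it uses determinism, which makes transitions
piecewise affine and allows a universal quantifier to be removed. This leaves
the question whether minimization is a peculiarity of that case, or a general
property of atoms with translations.

\runin{Contribution of the paper}
We show that it is a general property. We introduce \emph{translational atoms}:
roughly, atoms that become oligomorphic after factoring out a group
$\Z^d\times\rat^e$ of translations. They include the usual oligomorphic atoms,
integer atoms of every dimension, and timed atoms. The main result
(Theorem~\ref{thm:main}) is:
\begin{quote}
Over any translational atoms, bisimilarity of a nondeterministic semilinear
automaton is semilinear, and a formula defining it can be computed.
\end{quote}
The automata may be infinitely branching. For deterministic automata the quotient
by bisimilarity is the Myhill--Nerode automaton, so the result confirms the
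expectation of~\cite{BL} about timed atoms. It also has a consequence that does
not mention atoms: for \emph{every} counter system with transitions definable in
linear arithmetic, the greatest translation-invariant bisimulation is computable
(Corollary~\ref{cor:counters}).

The proof does not use divisibility predicates. Instead, it accelerates partition
refinement. One ingredient may be of independent interest: the limit of a
descending chain of subgroups of $\Z^s$ obtained by iterating a linear operator
is computable (Proposition~\ref{prop:limit}). The algorithm uses exhaustive search,
and we claim no complexity bound.

We also show that the theorem fails if one drops the assumption on atoms, or
orbit-finiteness, or if one replaces bisimilarity by language equivalence.

\runin{Related research}
Minimization over homogeneous atoms is developed in~\cite{BKL14}; see~\cite{F26}
for recent algorithms for nominal automata. Over timed atoms, minimization is
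known for deterministic automata whose transitions are quantifier-free definable
in $(\rat,<,+1)$~\cite{BLtimed}. The closest work is~\cite{BL}, and our signatures
of equivalences adapt the signatures defined there.

Finite generation of congruences is an established tool for bisimilarity of
infinite systems~\cite{E97,LBJ22}. It yields finite witnesses that two states are
equivalent, but does not tell when the whole equivalence has been found.

Descending chains of modules that do not stabilize arise in control theory over
rings~\cite{H82,AP99}. They also arise for self-similar groups: Nekrashevych and
Sidki~\cite{NS04} use the characteristic polynomial to determine when a rational
matrix preserves a nontrivial subgroup of $\Z^s$. Our operators may combine any number of
matrices with sums and intersections. Quantifying over $p$-adic lattices through
matrices of generators is a device familiar from~\cite{GSS88}.

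\section{Preliminaries}

\runin{Sets with atoms}
Let $\At$ be a structure of atoms. A \emph{tuple space} is a set
$\Loc\times\At^n$, where $\Loc$ is a finite set of integers called locations.
An automorphism $\pi$ of $\At$ acts on a tuple space by $q\mapsto q\cdot\pi$,
leaving the location unchanged. A set or relation is \emph{equivariant} if it is
a union of orbits of this action, and \emph{orbit-finite} if the union is finite.

\runin{Automata and bisimilarity}
An \emph{automaton} consists of an alphabet $A$, an orbit-finite set $Q$ of states,
sets $I,F\subseteq Q$ of initial and accepting states, and a transition relation,
written $p\step{a}p'$. All of these are equivariant. We will not need the
alphabet to be orbit-finite.

Let $E$ be an equivalence on $Q$. Write $p\preceq_E q$ if for every transition
$p\step{a}p'$ there is a transition $q\step{a}q'$ with $p'\mathrel{E}q'$.
This is a preorder. One step of \emph{partition refinement} yields the equivalence
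\[
\Phi(E)=\{(p,q)\in E : p\preceq_E q \text{ and } q\preceq_E p\}.
\]
The operator $\Phi$ is monotone and preserves equivariance.
\emph{Bisimilarity}, written $\sim$, is the greatest equivalence $E$ that respects
$F$ and satisfies $\Phi(E)=E$. It is equivariant. The \emph{minimal automaton} is
the quotient of the reachable states by $\sim$. In a complete deterministic
automaton, two states are bisimilar exactly when they accept the same words.

\section{Semilinear sets with translational atoms}

\runin{Semilinear sets}
Fix a structure $\Base$ with universe $D$ and a decidable first-order theory.
Call a subset of $D^k\times\rat^l$ \emph{semilinear} if it is first-order definable,
without parameters, in the two-sorted structure made of $\Base$ and
$(\rat,\Z,+,<)$. There are no relations between the two sorts.

We use the following standard normal form. Every semilinear set is, effectively,
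a finite union of sets
\begin{equation}\label{eq:normal}
Y\times(R+b+P\Nat^r),
\end{equation}
where $Y$ is definable in $\Base$, the convex set $R\subseteq[0,1)^l$ is given by
finitely many strict or non-strict rational linear inequalities, and the vector
$b$ and the matrix $P$ are integral. Indeed, induction on formulas separates the
two sorts, and also separates fractional from integer parts~\cite{BFL08}.
One then applies Fourier--Motzkin elimination to the fractional parts and the
Ginsburg--Spanier theorem~\cite{GS66} to the integer parts. In particular, the
theory of the two-sorted structure is decidable, and the semilinear subsets of
$\Z^l$ are the usual ones.

We write $\gen{S}$ for the group generated by $S$.

\begin{lemma}\label{lem:groups}
If $S\subseteq\rat^N$ is semilinear, then $\gen S$ is the sum of a vector space
and a finitely generated group, both computable. In particular, $\gen S$ is semilinear.
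\end{lemma}
\begin{proof}
It suffices to consider $S=R+b+P\Nat^r$ with a point $u\in R$. By convexity,
$\gen{R-u}$ is the vector space spanned by $R-u$. The group $\gen S$ is generated
by this space, the vector $u+b$ and the columns of $P$.
\qed
\end{proof}

Thus a semilinear subgroup $H\le\rat^N$ contains a largest vector space $H^\circ$,
and $H/H^\circ$ is isomorphic to some $\Z^s$. Define
\[
\rank(H)=\dim H^\circ+\dim\mathrm{span}(H).
\]
For semilinear groups $H'\le H$ we have $\rank(H')\le\rank(H)$, with equality
exactly when $H'$ has finite index in $H$. Every subgroup of finite index
contains $H^\circ$.

\runin{Translational atoms}
Let $T=\Z^d\times\rat^e$, and suppose that the universe of $\At$ is $D\times T$.
The \emph{base} of an atom $(u,x)$ is $u$, and its \emph{translation} by $z\in T$
is $(u,x+z)$.

\begin{definition}
The atoms are \emph{translational} if:
\begin{enumerate}
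\item[(T1)] automorphisms commute with translations, and hence act on $D$;
\item[(T2)] this action has finitely many orbits on $D^n$, for every $n$;
\item[(T3)] the orbits of $\At^n$ are semilinear, and given $n$ one can
enumerate formulas for them.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:atoms}
The following atoms are translational.
\begin{enumerate}
\item The equality atoms $(\Nat,=)$ and the order atoms $(\rat,<)$, with $T=0$.
\item The group $T$ with the functions $x\mapsto x+z$ for $z\in T$. Here $D$ is a
point, and the automorphisms are the translations. For $T=\Z$ these are the integer atoms.
\item The timed atoms. Take $T=\Z$, and let $\Base$ be $\rat\cap[0,1)$ with order
and addition modulo $1$. The semilinear relations on atoms are then those
definable in $(\rat,\Z,+,<)$. The orbit of $(x_1,\dots,x_n)$ is determined by the
integers $\lfloor x_i-x_j\rfloor$: if $(y_1,\dots,y_n)$ gives the same integers,
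then $x_i+k\mapsto y_i+k$, for $k\in\Z$, extends piecewise linearly to an
automorphism. This gives (T2) and (T3).
\item Infinitely many copies of $(\Z,+1)$, either unordered or densely ordered.
Here $\Base$ is $(\Nat,=)$ or $(\rat,<)$. An orbit is determined by the orbit of the
bases and the differences between atoms with the same base.
\end{enumerate}
\end{example}

For $q\in\Loc\times\At^n$ and $v\in T^n$, let $q+v$ be obtained by translating each
atom of $q$ by the corresponding entry of $v$. By (T1), if $V$ is an orbit then
so is $V+v$. Define the group
\[
T_V=\{v\in T^n : V+v=V\},
\]
which is semilinear by (T3).

A product of orbit-finite sets need not be orbit-finite. The next lemma says
that translations are the only reason for this.

\begin{lemma}\label{lem:pairs}
For orbits $U,V\subseteq\Loc\times\At^n$, the set $U\times V$ has finitely many
orbits up to translating the second component by elements of $T_V$.
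\end{lemma}
\begin{proof}
Fix $p\in U$. Every orbit of $U\times V$ contains a pair $(p,q)$. Let $G$ be the
group of automorphisms that fix the bases of all atoms of $p$, and let $G_p\le G$
be the stabilizer of $p$. By (T1), $\pi\mapsto p\cdot\pi-p$ is a homomorphism
$G\to T^n$ with kernel $G_p$. Hence $G/G_p$ is abelian, and it acts on the set
$\Omega$ of $G_p$-orbits of $D^n$.

By (T2) applied to $D^{3n}$, this action has finitely many orbits on $\Omega^2$,
and so on $\Omega$. When an abelian group acts transitively, all points have the
same stabilizer, so there are as many orbits of pairs as there are points.
It follows that $\Omega$ is finite.

Suppose that the bases of $q,q'\in V$ lie in the same element of $\Omega$.
Then $q'\cdot\pi=q+v$ for some $\pi\in G_p$ and $v\in T^n$. The orbit $V+v$ meets
$V$, so $v\in T_V$, and $(p,q')$ is in the orbit of $(p,q+v)$.
\qed
\end{proof}

\section{Semilinear automata and undecidable problems}

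An automaton is \emph{semilinear} if $A$ and $Q$ are semilinear subsets of tuple
spaces, and $I$, $F$ and the transition relation are semilinear.

\runin{Representation}
An algorithm receives such an automaton as a list of formulas. General
orbit-finite sets, like the cyclic orbits $\Z/k\Z$ of~\cite{BL}, are equivariant
quotients of orbit-finite sets of tuples. We represent an automaton over such
sets by its inverse image on tuples. The inverse image may be nondeterministic
even if the automaton is deterministic, but two tuples are bisimilar exactly when
the states they represent are. So the equivariant semilinear automata of~\cite{BL}
are a special case of ours.

The states reachable in at most $k$ steps form an effectively semilinear union of
orbits. These sets stabilize, so the reachable part is computable. To compute the
minimal automaton, it remains to find a formula for $\sim$.

\runin{Undecidability}
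Two limitations are visible already for integer atoms. First, orbit-finiteness of
$Q$ is needed, since the differences between three atoms can store two counters.
Second, language equivalence of nondeterministic automata is undecidable.
Indeed, disjointness of the languages $L_1,L_2$ of two deterministic automata is
undecidable~\cite{BL}, and it amounts to
$L_1\cup(A^*\setminus L_2)=A^*\setminus L_2$.

One might still hope that orbit-finiteness and Presburger definability suffice,
with no assumption on the automorphisms. They do not.

\begin{theorem}\label{thm:wild}
There is a Presburger-definable structure of atoms, and a Presburger-definable
deterministic automaton over it, with orbit-finite states and alphabet, in which
equivalence of states is undecidable.
\end{theorem}
\begin{proof}
Take a two-counter machine for which halting from a given configuration is
undecidable, and let it move from its halting state to an idle state where it
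loops. Number the branches of its instructions $0,\dots,b-1$. Each branch is
injective on configurations. Add a third counter $h$, which branch $j$ updates to
$bh+j$. The step function $f$ is now injective. Let $\out(c)$ be $1$ if the
configuration $c$ is in the halting state, and $0$ otherwise.

Whenever a configuration $c$ has no predecessor with output $\beta\in\{0,1\}$,
add new elements $(c,\beta,n)$ for $n\ge1$, with
\begin{align*}
f(c,\beta,1)&=c, & \out(c,\beta,1)&=\beta,\\
f(c,\beta,n)&=(c,\beta,\lfloor n/2\rfloor), & \out(c,\beta,n)&=n\bmod 2 \qquad (n\ge2).
\end{align*}
In the resulting Presburger set $Y$, each element has exactly one predecessor with
each output. Along each trajectory of $f$, only finitely many outputs are $1$.

The automaton has accepting states $\Z\times Y$, letters $\Z\times\{0,1\}$, and transitions
\[
(k,y)\step{(k,\out(y))}(k+1,f(y)).
\]
For an idle configuration $c_0$, the states $(0,c)$ and $(0,c_0)$ are equivalent
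exactly when the machine does not halt from $c$.

As atoms, take these states and letters, with the transition relation. We count
orbits. Map $(k,y)$ to the level $k$ together with the sequence
$(\out(f^{j-k}(y)))_{j\ge k}$. On each connected component of the transition graph,
this is a bijection onto the set $M$ of all pairs $(k,\sigma)$, where $\sigma$ is a
sequence of bits indexed by $j\ge k$ with finitely many ones. It is injective
because two runs in one component meet, and predecessors are determined by their
outputs. It is surjective because one can run forward until only zeros remain in
both the current and the required sequence, and then go back along the required bits.

Shifting the levels, and adding modulo $2$ a fixed sequence with finitely many ones,
are operations on $M$ and on letters that preserve transitions. They generate a
group that is transitive on both sets. Applying them in all components at once,
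and permuting the components, we see that the states form one orbit and so do the letters.
Finally, add a rejecting sink, and an initial state that reads any state as a
letter and moves to it.
\qed
\end{proof}

\section{Minimizing semilinear automata}

From now on the atoms are translational. Counter systems are a convenient source of
examples. A \emph{counter system} has configurations $\Loc\times T$ and finitely many
actions $a$, each given by an arbitrary semilinear relation $R_a$ on configurations.
It induces a semilinear automaton over the atoms $T$ of Example~\ref{ex:atoms},
with all states initial and accepting, and with transitions
\begin{equation}\label{eq:twist}
p\step{(a,z)}q \qquad\text{if}\qquad (p-z,\,q-z)\in R_a \qquad (z\in T).
\end{equation}
Bisimilarity of this automaton is translation-invariant, and the letters with $z=0$
show that it is a bisimulation of the counter system. Conversely, every
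translation-invariant bisimulation of the system is a bisimulation of the automaton.
So $\sim$ is the greatest translation-invariant bisimulation of the system.

\subsection{Partition refinement is transfinite}

Start from the partition into accepting and rejecting states, and iterate $\Phi$,
taking intersections at limit ordinals. It is shown in~\cite{BL}, by repeated
halving, that $\omega$ steps may be needed. With infinite branching, one such
process can wait for the limit of another.

\begin{proposition}
For every $k\ge1$ there is a semilinear automaton with integer atoms on which
partition refinement needs exactly $\omega\cdot k$ steps.
\end{proposition}
\begin{proof}
Apply~\eqref{eq:twist} to the following system with locations $1,\dots,k$ and one
counter. Every location has two actions of its own. The first one replaces $x$ by
$\lfloor x/2\rfloor$. In location $1$, the second one is a loop, enabled when $x$ is even.
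In location $j>1$, it leads to all $(j-1,y)$ when $x$ is even, and to all
$(j-1,y)$ with $y\neq0$ when $x$ is odd.

For $n\ge1$, halving refines congruence modulo $2^n$ to congruence modulo $2^{n+1}$.
So location $1$ reaches equality after $\omega$ steps. The second action of location
$j>1$ distinguishes nothing while the classes in location $j-1$ are infinite, and
it reveals parity once they are singletons. By induction, location $j$ reaches
equality after exactly $\omega\cdot j$ steps.
\qed
\end{proof}

In higher dimension even a single limit stage is arithmetically nontrivial.

\begin{example}\label{ex:adic}
Consider two counters and one action $(x,y)\mapsto(y,\,x+y/2)$, enabled when $y$ is
even. Let $\lambda$ be the unique $2$-adic integer with $\lambda(2\lambda-1)=2$;
it is even. After $n$ steps, two states are equivalent if and only if their
difference $(x,y)$ satisfies $y\equiv\lambda x\pmod{2^n}$. This follows by induction,
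since for even $y$,
\[
x+y/2\equiv\lambda y \pmod{2^n}\qquad\text{iff}\qquad y\equiv\lambda x\pmod{2^{n+1}}.
\]
Every finite stage has finitely many classes. The limit is equality, because
$\lambda=(1\pm\sqrt{17})/4$ is irrational.
\end{example}

\subsection{Computing bisimilarity}

We will see that this example is typical: the limit consists of the integer points
of $p$-adic modules whose directions are algebraic. This leads to the main result.

\begin{theorem}\label{thm:main}
Fix translational atoms. Bisimilarity of every semilinear automaton is semilinear,
and a formula for it can be computed from the automaton. Consequently, the minimal
automaton is computable.
\end{theorem}

\begin{corollary}
For deterministic semilinear automata with timed atoms, or with any other atoms of
Example~\ref{ex:atoms}, the Myhill--Nerode automaton is computable and language
equivalence is decidable.
\end{corollary}

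For equivalence, apply the theorem to the disjoint union of two automata.
Construction~\eqref{eq:twist} gives the next corollary.

\begin{corollary}\label{cor:counters}
The greatest translation-invariant bisimulation of a counter system, with any number
of integer and rational counters, is effectively semilinear.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

The proof has four steps.
\begin{enumerate}
\item We encode an equivariant equivalence by a subgroup of $\rat^N$
(Section~\ref{sec:sig}). Its rank can drop only finitely often, so the difficulty
lies in infinite chains of constant rank.
\item We state two propositions about such chains, and derive the algorithm from
them (Section~\ref{sec:alg}).
\item We show that at constant rank, $\Phi$ is described by finitely many cosets
(Section~\ref{sec:linear}).
\item We compute limits of linear operators (Section~\ref{sec:limit}).
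\end{enumerate}
Fix a semilinear automaton with states $Q\subseteq\Loc\times\At^n$. In this
section, `equivalence' always means an equivariant equivalence on $Q$.

\subsection{Equivalences as subgroups}\label{sec:sig}

By Lemma~\ref{lem:pairs}, there are orbits $O_1,\dots,O_m\subseteq Q^2$ such that
every orbit of $Q^2$ has the form
\[
O_{[i,v]}=\{(p,q+v):(p,q)\in O_i\},\qquad v\in T_{V_i},
\]
where $V_i$ is the projection of $O_i$ to the second component. To find them,
enumerate the orbits of $Q^2$ until their translates cover $Q^2$, which is a
decidable condition. An orbit may have several names $[i,v]$.

We treat the name $[i,v]$ as a vector of $\rat^N$, where $N=m(1+(d+e)n)$.
It consists of $m$ blocks. Block $i$ is $(1,v)$, and the other blocks are zero.
Let $X_i=\{[i,v]:v\in T_{V_i}\}$ and $X=X_1\cup\dots\cup X_m$.
For an equivalence $E$ and a group $H\le\rat^N$, define
\[
\sig(E)=\gen{\{x\in X: O_x\subseteq E\}},\qquad
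\rel(H)=\bigcup_{x\in X\cap H}O_x .
\]
We call $\sig(E)$ the \emph{signature} of $E$. To describe it, choose $\hat q\in V_i$ and put
\[
L_i(E)=\{w\in T_{V_i} : \hat q\mathrel{E}\hat q+w\}.
\]
By equivariance and (T1), this set does not depend on $\hat q$. By symmetry and
transitivity of $E$, it is therefore a group.

\begin{lemma}\label{lem:sig}
The group $\sig(E)$ is the direct sum of its blocks. If $O_{[i,v_0]}\subseteq E$
for some $v_0$, then block $i$ is
\[
\{(k,\,kv_0+w): k\in\Z,\ w\in L_i(E)\},
\]
and otherwise it is zero. For $x\in X$, we have $x\in\sig(E)$ if and only if
$O_x\subseteq E$. Hence $\rel(\sig(E))=E$.
\end{lemma}
\begin{proof}
Each generator lies in one block. Let $(p,q)\in O_i$ and $p\mathrel{E}q+v_0$.
Then $O_{[i,v]}\subseteq E$ if and only if $q+v_0\mathrel{E}q+v$, that is,
$v\in v_0+L_i(E)$. This gives the displayed group, and its elements with $k=1$ are
exactly the generators.
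\qed
\end{proof}

If $E$ is semilinear then so are $\Phi(E)$ and, by Lemma~\ref{lem:groups},
$\sig(E)$. We then write $\rank(E)$ for $\rank(\sig(E))$. If $H$ is semilinear,
so is $\rel(H)$. All these operations are effective.

\subsection{Accelerating partition refinement}\label{sec:alg}

Let $\pr:(\Z^s)^r\to\Z^s$ be the projection to the first factor.
A \emph{linear operator} on subgroups $K\le\Z^s$ is a map
\[
\Psi(K)=\sum_\alpha \pr(\Lambda_\alpha\cap K^r),
\]
given by finitely many groups $\Lambda_\alpha\le(\Z^s)^r$. It is monotone and
satisfies $\Psi(K)\subseteq K$. Groups are represented by generators.

\begin{proposition}\label{prop:limit}
Given a linear operator $\Psi$ and a group $K\le\Z^s$, one can compute
$\Psi^\omega(K)=\bigcap_{k\in\Nat}\Psi^k(K)$.
\end{proposition}

The second proposition refers to a fixed semilinear equivalence $E$. Let
$H=\sig(E)$, and let $x\mapsto\bar x$ be a semilinear homomorphism from $H$ onto
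$\Z^s$ with kernel $H^\circ$. One is computable by Lemma~\ref{lem:groups} and linear
algebra. For an equivalence $E'\subseteq E$, let $K(E')\le\Z^s$ be the image of $\sig(E')$.

\begin{proposition}\label{prop:linear}
Given $E$, one can enumerate sets $\Gamma_j\subseteq(\Z^s)^{r_j}$, for $j\in\Nat$,
each presented as a finite union of cosets, such that the maps
$\Theta_j(K)=\gen{\pr(\Gamma_j\cap K^{r_j})}$ satisfy the following.
\begin{enumerate}
\item[(a)] $K(\Phi(E'))\subseteq\Theta_j(K(E'))$ for every $j$ and every
equivalence $E'\subseteq E$.
\item[(b)] There is one $j$ for which equality holds in (a) for all
$E'\subseteq E$ such that $\sig(\Phi(E'))$ has finite index in $H$.
\end{enumerate}
\end{proposition}

We postpone both proofs and first deduce the theorem.

\begin{proof}[of Theorem~\ref{thm:main}]
We begin by turning $\Theta_j$ into linear operators. Call a coset $C$ in the
presentation of $\Gamma_j$ \emph{alive at $K$} if it meets $K^{r_j}$. In that case
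\[
\gen{C\cap K^{r_j}}=\gen C\cap K^{r_j},
\]
since, writing $C=g+W$ with $g\in K^{r_j}$, both sides equal $\Z g+(W\cap K^{r_j})$.
Let $\Psi_{j,K}$ be the linear operator given by the groups $\gen C$, for $C$ alive
at $K$. For $K'\le K$ we obtain
\begin{equation}\label{eq:alive}
\Theta_j(K')\subseteq\Psi_{j,K}(K'),
\end{equation}
with equality if the same cosets are alive at $K'$ and at $K$.

\runin{The algorithm}
It works in phases. A phase starts with a semilinear equivalence $E$ that respects
$F$ and contains $\sim$. For the first phase, take the partition into $F$ and its
complement. The notation of Proposition~\ref{prop:linear} always refers to the
equivalence $E$ of the current phase. Put $E_k=\Phi^k(E)$ and $K_k=K(E_k)$.
For $k=0,1,2,\dots$ do the following.
\begin{enumerate}
\item If $E_{k+1}=E_k$, output $E_k$ and stop.
\item If $\rank(E_{k+1})<\rank(E)$, start a new phase with $E_{k+1}$.
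\item Otherwise, for each $j\le k$, use Proposition~\ref{prop:limit} to compute
\[
E^*=\rel\big(\{x\in H:\bar x\in\Psi^\omega_{j,K_k}(K_k)\}\big).
\]
If $E^*$ is an equivalence and $\rank(E^*)<\rank(E)$, start a new phase with $E^*$.
\end{enumerate}
All the tests are decidable.

\runin{Correctness}
Each $E_k$ lies between $\sim$ and $E$. Hence an output in step~1 equals $\sim$, and
step~2 starts a legal phase. In step~3 we have $E^*\subseteq\rel(H)=E$. Moreover
$K({\sim})\subseteq K_k$, and by (a) and~\eqref{eq:alive},
\[
K({\sim})=K(\Phi({\sim}))\subseteq\Theta_j(K({\sim}))\subseteq\Psi_{j,K_k}(K({\sim})).
\]
By monotonicity, $K({\sim})$ is contained in every iterate of $\Psi_{j,K_k}$ on $K_k$.
So ${\sim}=\rel(\sig({\sim}))\subseteq E^*$.

\runin{Termination}
The rank decreases from phase to phase, so it suffices to show that every phase ends.
Suppose that one does not. Then the groups $\sig(E_k)$ decrease strictly and have finite
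index in $H$. In particular they contain $H^\circ$, so $\sig(E_k)$ is the full
inverse image of $K_k$.

Take $j$ as in (b). The set of cosets of $\Gamma_j$ alive at $K_k$ can only shrink,
so it is constant from some $k\ge j$ on. By (b) and~\eqref{eq:alive},
\[
\Psi_{j,K_k}(K_t)=\Theta_j(K_t)=K_{t+1}\qquad\text{for all }t\ge k .
\]
For these $j$ and $k$, step~3 computes $E^*=\rel(\bigcap_t\sig(E_t))$, which by
Lemma~\ref{lem:sig} is the equivalence $\bigcap_tE_t$. Its signature lies below an
infinite strictly decreasing chain, so it has infinite index in $H$. Thus
$\rank(E^*)<\rank(E)$ and the phase ends, a contradiction.
\qed
\end{proof}

\subsection{Describing a refinement step by cosets}\label{sec:linear}

We now prove Proposition~\ref{prop:linear}. The definition of $\Phi$ has two
features that cosets lack: inequalities in the transition relation, and a universal
quantifier over transitions. We remove the first by a closure operation, and the
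second by compactness.

For $S\subseteq\Z^l$, let
\[
\cl(S)=\bigcap_{c\ge1}(S+c\,\Z^l)
\]
be its closure in the profinite topology. Closure commutes with finite unions and
with translations. Subgroups are closed, because finitely generated abelian groups
are residually finite. The closure of a submonoid $M$ is $\gen M$, because
$-x\equiv(c-1)x\pmod c$. Hence the closure of a semilinear set is a computable
finite union of cosets.

\begin{lemma}\label{lem:family}
Let the sets $S_\gamma\subseteq\Z^l$ be the sections of one semilinear set, with a
parameter $\gamma$ made of elements of $D$ and rationals. Then every $S_\gamma$ is
semilinear, and there is a finite set $\mathcal W$ of groups such that every
$\cl(S_\gamma)$ is a finite union of cosets of groups from $\mathcal W$.
\end{lemma}
\begin{proof}
By~\eqref{eq:normal}, $S_\gamma$ is a union of sections of some of finitely many fixed
sets $b+P\Nat^r$, taken at the integer part $z$ of the parameter. Such a section has the form
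\[
\{b''+P''\nu : \nu\in\Nat^r,\ P'\nu=z-b'\}.
\]
By Dickson's lemma, the equation has finitely many minimal solutions. So the section is a
finite union of translates of the monoid $\{P''\nu:\nu\in\Nat^r,\ P'\nu=0\}$, which
is semilinear and does not depend on $z$. Let $\mathcal W$ consist of the groups
generated by these monoids.
\qed
\end{proof}

A \emph{challenge of type $i$} is a tuple $\gamma=(i,p,q,a,p')$ with
$(p,q)\in O_i$ and $p\step{a}p'$. Its set of \emph{responses}
$S_\gamma\subseteq\Z^s\times\Z^s$ consists of all $(\bar y,\bar x)$ such that
$y=[i,v]\in X_i\cap H$, $x\in X\cap H$, and
\[
(p',q')\in O_x \qquad\text{for some transition } q+v\step{a}q' .
\]
These sets form a family as in Lemma~\ref{lem:family}. We say that $u\in\Z^s$
\emph{passes $\gamma$ modulo $K$} if $(u,u')\in\cl(S_\gamma)$ for some $u'\in K$.

Taking the closure admits responses that the automaton does not have. The key lemma
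says that this makes no difference as long as the rank does not drop, and that
challenges from one side then suffice.

\begin{lemma}\label{lem:key}
Let $E'\subseteq E$ be an equivalence and let $y\in X_i\cap\sig(E')$.
If $O_y\subseteq\Phi(E')$, then $\bar y$ passes every challenge of type $i$ modulo
$K(E')$. The converse holds when $\sig(\Phi(E'))$ has finite index in $H$.
\end{lemma}
\begin{proof}
Write $y=[i,v]$, and $\preceq$ for $\preceq_{E'}$. Suppose that
$O_y\subseteq\Phi(E')$, and let $\gamma=(i,p,q,a,p')$ be a challenge. Since
$p\preceq q+v$, there is a transition $q+v\step{a}q'$ with $p'\mathrel{E'}q'$.
Any name $x$ of the orbit of $(p',q')$ is in $\sig(E')$, and
$(\bar y,\bar x)\in S_\gamma$.

For the converse, put $E''=\Phi(E')$ and choose $c\ge1$ with
\[
cH\subseteq\sig(E'')\subseteq\sig(E').
\]
As $H^\circ\subseteq cH$, two elements of $H$ whose images are congruent modulo $c$
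differ by an element of $cH$.

We first show that $p\preceq q+v$ for all $(p,q)\in O_i$. Consider a transition
$p\step{a}p'$ and the corresponding challenge $\gamma$. By assumption,
$(\bar y,\bar x)\in\cl(S_\gamma)$ for some $x\in\sig(E')$. Choose a response
$(\bar y_1,\bar x_1)\in S_\gamma$ congruent to $(\bar y,\bar x)$ modulo $c$, with
\[
y_1=[i,v_1],\qquad q+v_1\step{a}q',\qquad (p',q')\in O_{x_1}.
\]
Then $x_1\in x+cH\subseteq\sig(E')$, so $p'\mathrel{E'}q'$ by Lemma~\ref{lem:sig}.
Also $y_1-y\in\sig(E'')$, so the same lemma gives $v_1-v\in L_i(E'')$. Therefore
$q+v_1\preceq q+v$. Hence there is a transition $q+v\step{a}q''$ with
$q'\mathrel{E'}q''$, and so with $p'\mathrel{E'}q''$, as required.

Next we show that $q+v\preceq p$. Block $i$ of $\sig(E'')$ is nonzero, because
$cy\in\sig(E'')$. So $O_{[i,v_0]}\subseteq E''$ for some $v_0$. Put $w=v-v_0$. Then
\[
q+v_0\ \preceq\ p\ \preceq\ q+v_0+w .
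\]
By equivariance and (T1), $\hat q\preceq\hat q+w$ for every $\hat q\in V_i$.
Furthermore $c(y-[i,v_0])\in cH\subseteq\sig(E'')$, so $cw\in L_i(E'')$. It follows that
\[
q+v\ =\ q+v_0+w\ \preceq\ \cdots\ \preceq\ q+v_0+cw\ \preceq\ q+v_0\ \preceq\ p .
\]
Finally, $O_y\subseteq E'$ because $y\in\sig(E')$. Altogether $O_y\subseteq\Phi(E')$.
\qed
\end{proof}

There are still infinitely many challenges. To reduce their number, consider tuples
$(B_W)_{W\in\mathcal W}$ of subgroups of $\Z^l$, indexed by a finite set.
A \emph{clause} is a finite, possibly empty, disjunction of statements $z\in B_W$,
where each $z$ is a constant vector.

\begin{lemma}\label{lem:compact}
Every set of clauses is equivalent to one of its finite subsets.
\end{lemma}
\begin{proof}
Suppose not, and list the clauses in a sequence. For each $t$ there is a tuple $B^t$
that satisfies the first $t$ clauses but not all of them. There are countably many
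statements $z\in B_W$, so after passing to a subsequence each has an eventually
constant truth value. These values define a tuple $B$ of subgroups, and $B$ satisfies
every clause. Each $B_W$ is finitely generated, so for large $t$ we have
$B_W\subseteq B^t_W$ for all $W$. Clauses are preserved when the groups grow.
Hence such a tuple $B^t$ satisfies every clause, a contradiction.
\qed
\end{proof}

\begin{lemma}\label{lem:finite}
There is a finite set $\mathcal Z$ of challenges such that for all $i$, $u\in\Z^s$ and
$K\le\Z^s$, if $u$ passes modulo $K$ the challenges of type $i$ from $\mathcal Z$,
then it passes modulo $K$ all challenges of type $i$.
\end{lemma}
\begin{proof}
Take $\mathcal W$ from Lemma~\ref{lem:family}. Given $u$ and $K$, consider the groups
\[
B_W=\{(k,z)\in\Z\times\Z^{2s} : z\in W+(\{ku\}\times K)\}.
\]
Then $u$ passes $\gamma$ modulo $K$ if and only if $(1,z)\in B_W$ for one of the
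finitely many cosets $z+W$ that make up $\cl(S_\gamma)$. This is a clause, and it
depends only on $\gamma$. Apply Lemma~\ref{lem:compact} to each type.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:linear}]
A challenge matters only through its type and its responses. List all pairs $(i,S)$,
where $S\subseteq\Z^{2s}$ is given by a Presburger formula. It is decidable whether
$S=S_\gamma$ for some challenge $\gamma$ of type $i$. Let $\mathcal Z_j$ contain one such
challenge for each of the first $j$ pairs that has one.

Let $\Gamma_j$ consist of the tuples $(u,(u_\gamma)_{\gamma\in\mathcal Z_j})$ such that,
for some $i$,
\begin{itemize}
\item $u$ is in the image of $X_i\cap H$, and
\item $(u,u_\gamma)\in\cl(S_\gamma)$ for all $\gamma\in\mathcal Z_j$ of type $i$.
\end{itemize}
The image of $X_i\cap H$ is a coset or is empty, so $\Gamma_j$ is a computable finite
union of cosets. The group $\Theta_j(K)$ is generated by those $\bar y\in K$, with
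$y\in X_i\cap H$ for some $i$, that pass modulo $K$ the challenges of type $i$ from
$\mathcal Z_j$. Now (a) follows from the first part of Lemma~\ref{lem:key}.

For (b), take $j$ so large that $\mathcal Z_j$ represents every challenge from
Lemma~\ref{lem:finite}. Suppose that $\sig(\Phi(E'))$ has finite index in $H$, and
let $\bar y$ be one of the above generators of $\Theta_j(K(E'))$, with $y\in X_i\cap H$.
Since $\bar y\in K(E')$ and $H^\circ\subseteq\sig(E')$, we have $y\in\sig(E')$.
By Lemma~\ref{lem:finite}, $\bar y$ passes all challenges of type $i$.
Lemma~\ref{lem:key} gives $O_y\subseteq\Phi(E')$, and so $\bar y\in K(\Phi(E'))$.
\qed
\end{proof}

\subsection{Limits of linear operators}\label{sec:limit}

It remains to prove Proposition~\ref{prop:limit}. For a prime $\ell$, write
$\rat_\ell$ for the field of $\ell$-adic numbers and $\Z_\ell$ for its ring of
integers. We use the following theorem of Ax, Kochen and Ershov.

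\begin{theorem}[see~\cite{AK65,PR84}]\label{thm:ake}
The first-order theory of the field $\rat_\ell$ with a predicate for $\Z_\ell$ is
decidable, uniformly in $\ell$. The elements that are algebraic over $\rat$ form an
elementary substructure.
\end{theorem}

\begin{lemma}\label{lem:points}
Given a prime $\ell$ and a formula without parameters that defines a
$\Z_\ell$-submodule $M\subseteq\Z_\ell^s$, one can compute $M\cap\Z^s$.
\end{lemma}
\begin{proof}
The $\rat_\ell$-span $V$ of $M$ is definable without parameters, and is the kernel of
some $s\times s$ matrix. By Theorem~\ref{thm:ake}, it is the kernel of a matrix with
algebraic entries. By the primitive element theorem, this matrix has the form
\[
P_0+\theta P_1+\dots+\theta^{h-1}P_{h-1},
\]
where the matrices $P_j$ are rational and $\theta\in\rat_\ell$ is a root of an
irreducible rational polynomial $f$ of degree $h$. We find $f$ and the $P_j$ by
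exhaustive search, since it is decidable whether some root of $f$ gives a matrix
with kernel $V$.

The numbers $1,\theta,\dots,\theta^{h-1}$ are linearly independent over $\rat$.
So $J=V\cap\Z^s$ is the common integer kernel of the $P_j$, and can be computed.
Every vector of $V$ is taken into $M$ by some power of $\ell$, and membership of a
given integer vector in $M$ is decidable. Testing the generators of $J$, we find $t$ with
\[
\ell^tJ\subseteq M\cap\Z^s\subseteq J.
\]
It remains to test one vector from each of the finitely many cosets of $\ell^tJ$ in $J$.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:limit}]
The groups $K_k=\Psi^k(K)$ are computable by integer linear algebra. After
discarding at most $s$ initial terms, we may assume that $K_1$ has the same rank as
$K=K_0$. Compute $c\ge1$ with $cK_0\subseteq K_1$. If $cK_k\subseteq K_{k+1}$, then
\[
cK_{k+1}=c\,\Psi(K_k)\subseteq\Psi(cK_k)\subseteq K_{k+2}.
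\]
Hence $c^kK\subseteq K_k$ for all $k$, and only primes dividing $c$ divide the
index of $K_k$ in $K$.

For a group $B$ of integer vectors, let $B_\ell$ denote its $\Z_\ell$-span. Since
$\Z_\ell$ is flat over $\Z$, this operation commutes with sums, finite intersections
and projections. So $(K_k)_\ell=\Psi_\ell^k(K_\ell)$, where
\[
\Psi_\ell(M)=\sum_\alpha\pr\big((\Lambda_\alpha)_\ell\cap M^r\big).
\]
The finite group $K/K_k$ is the product of its $\ell$-parts $K_\ell/(K_k)_\ell$, for
$\ell$ dividing $c$. Thus a vector of $K$ is in $K_k$ exactly when it is in
$(K_k)_\ell$ for all these primes. Writing $M_\ell=\bigcap_k(K_k)_\ell$, we get
\begin{equation}\label{eq:local}
\Psi^\omega(K)=K\cap\bigcap_{\ell\mid c}\,(M_\ell\cap\Z^s).
\end{equation}

We claim that $M_\ell$ is the greatest submodule $M\subseteq K_\ell$ with
$M\subseteq\Psi_\ell(M)$. By monotonicity, every such $M$ is contained in $M_\ell$.
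Conversely, let $y\in M_\ell$. For each $k$, consider the set of tuples
\[
(\lambda_\alpha)_\alpha\in\prod_\alpha\big((\Lambda_\alpha)_\ell\cap(K_k)_\ell^{\,r}\big)
\qquad\text{with}\qquad \sum_\alpha\pr(\lambda_\alpha)=y .
\]
It is nonempty, since $y\in(K_{k+1})_\ell$. These sets are compact and decrease with
$k$, so they have a common element. This element shows that $y\in\Psi_\ell(M_\ell)$,
which proves the claim.

Every submodule of $\Z_\ell^s$ is generated by $s$ vectors. By the claim, $y\in M_\ell$
if and only if there is an $s\times s$ matrix over $\Z_\ell$ whose column module $M$ satisfies
\[
y\in M,\qquad M\subseteq K_\ell,\qquad M\subseteq\Psi_\ell(M).
\]
This is a first-order formula with integer coefficients, computable from generators
of $K$ and of the groups $\Lambda_\alpha$. By Lemma~\ref{lem:points}, each of the
finitely many groups in~\eqref{eq:local} is computable, and so is their intersection.
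This proves Proposition~\ref{prop:limit}, and with it Theorem~\ref{thm:main}.
\qed
\end{proof}

\end{document}
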